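# Stability of isentropic Navier–Stokes boundary layers of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every noncharacteristic inflow or outflow boundary layer of the one-dimensional isentropic Navier–Stokes equations is spectrally and nonlinearly stable, for every amplitude and every convex pressure law. We also prove stability of steady inflow–outflow solutions on a bounded interval for all boundary data outside an explicit window of strongly accelerated flows at low Reynolds number. The proofs use no numerical computation.

## 1. The problem and the results

Consider
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P(\rho))_x=\nu u_{xx},\tag{1}$$
where $\nu>0$ is constant and $P$ is smooth with $P'>0$ and $P''\ge0$. This includes every $\gamma$-law with $\gamma\ge1$.

We study steady solutions with $u>0$. At a left (inflow) endpoint, $\rho$ and $u$ are prescribed. At a right (outflow) endpoint, only $u$ is prescribed. Steady solutions are monotone. We call them *compressive* if $u'\le0$ and *expansive* if $u'>0$.

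A *noncharacteristic boundary layer* is a nonconstant steady solution on $[0,\infty)$ (inflow) or $(-\infty,0]$ (outflow) that tends to a nonsonic state at infinity.

### Previous results

**On the half-line**, the following layers were known to be stable.

- Expansive inflow layers of any amplitude, by Matsumura and Nishihara [MN].
- Layers of small amplitude [MN, KNZ, GMWZ].
- Compressive $\gamma$-law layers in several asymptotic regimes, by Costanzino, Humpherys, Nguyen and Zumbrun [CHNZ]. See also [Z] for the standing-shock limit.

For intermediate amplitudes, [CHNZ] gives numerical evidence for $\gamma\in[1,3]$. It lists nearly sonic compressive inflow layers and expansive outflow layers as open problems.

Nguyen and Zumbrun [NZ] proved that nonlinear stability follows from the condition

> **(D)** The Evans function $\mathcal D(\lambda)$ has no zero in $\operatorname{Re}\lambda\ge0$.

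They record strong evidence that all isentropic layers satisfy (D). The corresponding statement for nonisentropic gases is false [SZ]. The large-amplitude results for shocks on the whole line [VY, H] do not treat boundaries.

**On an interval** $[0,\ell]$, Melinand and Zumbrun [MZ1] proved that any positive data $\rho(0)=\rho_0$, $u(0)=u_0$, $u(\ell)=u_1$ determine a unique steady solution. They proved stability when $|u_1-u_0|$ is small (see also [MZ2]). Their numerical computations indicate stability for all data.

### New results

**Theorem 1.** *Every noncharacteristic boundary layer of (1) satisfies (D).*

**Theorem 2.** *Let $\mathrm{Ma}=u/\sqrt{P'(\rho)}$. The steady solution on $[0,\ell]$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$ if any one of the following holds:*

1. $u_1\le u_0$;
2. $\mathrm{Ma}(\ell)^2\le1+\sqrt2$;
3. $\mathrm{Ma}(0)\ge1$;
4. $\rho_0u_0\ell/\nu\ge10+\log(u_1/u_0)$.

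Nonlinear stability follows from two published theorems.

- By [NZ], (D) implies that compatible initial perturbations $U_0$ with $\|(1+x^2)^{3/4}U_0\|_{H^4}$ small decay in $L^p$ at rate $(1+t)^{-\frac12(1-1/p)}$, for $1<p\le\infty$.
- By [MZ1], a steady solution on an interval with no eigenvalue in $\operatorname{Re}\lambda\ge0$ is exponentially stable under small compatible perturbations in $H^2\times H^3$.

Theorem 1 settles the noncharacteristic half-line problem. Theorem 2 covers all compressive flows, and all boundary data once the viscosity is below an explicit threshold. It does not decide the case in which all four conditions fail.

### Method

Hayat and Lichtlé [HL] showed that a quadratic Lyapunov function for the linearized viscous Saint-Venant equations must be diagonal in the physical variables. They built one for small viscosity by absorbing the steady viscous stress into the pressure coefficient.

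We use two forms that are diagonal in the physical variables. The first is a positive energy, which handles moderate expansions. The second is the *indefinite* form
$$|\text{velocity perturbation}|^2-|\text{specific volume perturbation}|^2.$$
Its evolution in $x$ is governed by a coefficient $A$, the counterpart of the corrected coefficient $g-4\mu V_x^*/H^*$ in [HL]. The main new step couples this form to other quadratic quantities and proves that it stays positive at every nonzero imaginary frequency. This contradicts the outflow boundary condition.

Our integrated variables are of the kind used for shocks by Matsumura–Nishihara and Goodman. Lemma 5 is in the spirit of Pólya's positivity criteria for trigonometric integrals.

## 2. Reduction to the imaginary axis

Rescale $\rho$, $P$, $x$ and $t$ so that the steady mass flux and $\nu$ equal $1$. The interval becomes $[0,L]$ with $L=\rho_0u_0\ell/\nu$. From now on $\rho(x)$ is the steady density, and the steady velocity is $v=1/\rho$. Put
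$$q=v',\qquad c=\rho^2P'(\rho)=\mathrm{Ma}^{-2},\qquad a=cv,\qquad b=\rho'/\rho=-q/v,\qquad A=c+b.$$
For some constant $B$,
$$q=v+P(\rho)-B,\qquad q'=(1-c)q.\tag{2}$$

The eigenvalue equations for the density and velocity perturbations $(\varrho,w)$ are
$$\lambda\varrho+j'=0,\qquad \lambda\rho w+(w+P'\varrho)'+qj=w'',\qquad j:=\rho w+v\varrho .$$
With $T=w'-w-vj-P'\varrho$, they become
$$j'=\lambda\rho(\rho w-j),\qquad w'=T+(1-c)w+(a+v)j,\qquad T'=\lambda j.\tag{3}$$
The *shooting solution* has $(j,w,T)(0)=(0,0,1)$. The eigenvalues on $[0,X]$ are the zeros of the entire function $\lambda\mapsto w(X;\lambda)$. At $\lambda=0$ we have $w'=1+(1-c)w$, so $w(X;0)>0$ for $X>0$.

Set $f=\rho w$ and $e=-v\varrho$. Then
$$\lambda\rho e+e'=f',\qquad \lambda f+w'+q(f-e)=(w'+ae)'.\tag{4}$$
Multiply these equations by $a\bar e$ and $\bar f$, add, integrate, and use (2). An eigenfunction on $[0,X]$ satisfies
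$$\begin{aligned}
0={}&\operatorname{Re}\lambda\int(c|e|^2+|f|^2)+\tfrac12(a|e|^2)(X)+\int v|f'|^2\\
&+\int\Big[q(1+\tfrac c2)|f|^2-q\operatorname{Re}(e\bar f)-\tfrac12a'|e|^2\Big].
\end{aligned}\tag{5}$$

**Lemma 3.** *An expansive flow with $c\ge\sqrt2-1$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$.*

*Proof.* We have $-a'=\rho^2q(P'+\rho P'')\ge cq$. The bracket in (5) is therefore nonnegative when $c(2+c)\ge1$. Hence $f'=0$, and so $f=e=0$. ∎

**Lemma 4.** *If $w(X;i\tau)\ne0$ for all $X\in(0,L]$ and $\tau>0$, then there is no eigenvalue on $[0,L]$ with $\operatorname{Re}\lambda\ge0$.*

*Proof.* Take an eigenfunction on $[0,X]$ with $\operatorname{Re}\lambda\ge0$, normalized by $\|f'\|_2=1$. Constants below are independent of $X\le L$ and $\lambda$.

The boundary conditions and the first equation in (4) give $|f|,|e|\le\sqrt X$. Identity (5) gives
$$1\le C(\|e\|_2^2+\|f\|_2^2).\tag{6}$$
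Thus $X\ge X_0$ for some $X_0>0$.

Let $S=w'+ae$, so that $\|S\|_2\le C$. Testing the second equation in (4) against $\bar f$ gives $|\lambda|\,\|f\|_2^2\le C$. The same equation then gives $\|S\|_{H^1}\le C|\lambda|^{1/2}$ for $|\lambda|\ge1$. The function $\tilde e=e-S/(\lambda+a)$ satisfies
$$\tilde e'+\rho(\lambda+a)\tilde e=bf-\big(S/(\lambda+a)\big)'.$$
Hence $\|e\|_\infty\le C|\lambda|^{-1/2}$, and (6) bounds $|\lambda|$.

By hypothesis, conjugation symmetry and $w(X;0)>0$, no zero of $w(X;\cdot)$ lies on the imaginary axis. By the argument principle, the number of zeros in the right half-plane is independent of $X$. It is zero for $X<X_0$. ∎

## 3. Quadratic identities

Fix $\lambda=i\tau$ with $\tau>0$, and put $\omega=\tau\rho$. Define
$$V=vj/\lambda,\qquad z=V',\qquad U=V+T/\lambda .$$
The specific volume perturbation is $\delta v=-v^2\varrho=vz-qV$, and $w=\lambda V+\delta v$. System (3) becomes
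$$V'=z,\qquad U'=i\omega V+z,\qquad z'=i\omega(U+V-z)+(1-c)z.\tag{7}$$
Introduce the real quantities
$$n=|V|^2,\qquad m=|z|^2,\qquad R+iI=z\bar V,\qquad N=\operatorname{Re}(U\bar V),$$
$$J=\operatorname{Re}\big((U+V)\bar z\big)-\frac m2,\qquad K=\omega\operatorname{Im}(U\bar V)+\frac m2,\qquad h=\frac I\omega+\frac n2 .$$
The last one is the indefinite diagonal form:
$$|w|^2-|\delta v|^2=2\tau^2h.\tag{8}$$
In particular, $h(X)>0$ implies $w(X)\ne0$.

The identities below hold for (7) with *arbitrary* smooth real coefficients $\rho>0$ and $c$, where $b=\rho'/\rho$ and $A=c+b$. This will let us apply them to the adjoint problem.

From (7),
$$\begin{aligned}
(z\bar V)'&=i\omega(U+V-z)\bar V+(1-c)z\bar V+m,\\
(U\bar V)'&=i\omega n+z\bar V+U\bar z,\\
m'/2&=\operatorname{Re}\big(i\omega(U+V)\bar z\big)+(1-c)m,\\
(J+m/2)'&=\operatorname{Re}\big(i\omega(U+V)\bar z\big)+(1-c)(J+m/2)+\omega I+2m .
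\end{aligned}$$
Using $\omega'=b\omega$, we obtain
$$\begin{aligned}
n'&=2R, & I'&=(1-c)I+\omega(N+n-R),\\
N'&=J+\tfrac12m, & R'&=(1-c)R+\omega I-K+\tfrac32m,\\
J'&=(1-c)J+\omega I+\tfrac{3+c}2m,\qquad & K'&=bK+2\omega^2h+(1-c-\tfrac b2)m .
\end{aligned}\tag{9}$$
Set $\Pi=K+J+(A-1)N$. Linear combinations of (9) give
$$h'=(1-A)h+N+\tfrac{1+A}2n,\tag{10}$$
$$\Big(\frac\Pi\rho\Big)'=\Big(\frac{A-1}\rho\Big)'N+\frac{\omega^2h+\frac12|i\omega V+2z|^2}\rho,\tag{11}$$
$$(J-R)'=(1-c)(J-R)+K+\tfrac c2m.\tag{12}$$

Finally, set $Y=N+n-R+I/\omega$. For any function $k$, with $\theta=1+k-b$,
$$\begin{aligned}
I'&=-cI+\omega Y,\\
Y'&=-(c+k)Y-\omega I-m+\Pi+(1+\theta)N+\theta h+(A+\tfrac\theta2)n-kR .
\end{aligned}$$
Since $n-R\ge-m/4$, we conclude that
$$Y'\ge-(c+k)Y-\omega I-(1+\tfrac k4)m\tag{13}$$
wherever
$$N,\ h,\ \Pi\ge0\qquad\text{and}\qquad (b-1)_+\le k\le A.\tag{14}$$

For the shooting solution, $V(0)=z(0)=0$ and $U(0)\ne0$, so all these quadratic quantities vanish at $0$. Multiply the solution by a constant so that $U(0)=1$. Then $z=i\omega(0)x+O(x^2)$, and (9) and (10) give
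$$N=\tfrac16\omega(0)^2x^3+O(x^4),\qquad h=\tfrac1{24}\omega(0)^2x^4+O(x^5).\tag{15}$$

## 4. The Lyapunov weights

Given a point $X$, define weights for $x\le X$, all vanishing at $X$, by
$$-\varphi'=1+(1-c)\varphi,\qquad -\chi'=-c\chi+\omega(\varphi-\psi),\qquad -\psi'=-(c+k)\psi+\omega\chi.$$
Let
$$\Phi=N+\varphi J+\chi I+\psi Y,$$
so that $\Phi(X)=N(X)$. When we differentiate $\Phi$ and use (13), the terms in $J$, $I$ and $Y$ cancel. Wherever (14) holds and $\psi\ge0$, we get
$$\Phi'\ge\mu m,\qquad \mu=\tfrac12+\tfrac{3+c}2\varphi-(1+\tfrac k4)\psi.\tag{16}$$
The next lemma controls $\psi$ uniformly in the frequency. A dot denotes $d/d\sigma$.

**Lemma 5.** *Let $\kappa(\sigma)\ge0$ be continuous. Let $p(\sigma)\ge0$ be $C^1$, with $p(0)=0$ and $\kappa p\le\dot p$. Suppose that $F=\dot p+\kappa p$ is Lipschitz and nondecreasing. Then the solution of*
$$\dot D=F-\kappa D-G,\qquad \dot G=D,\qquad D(0)=G(0)=0$$
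*satisfies $-p/2\le D\le p$ for $\sigma\ge0$.*

*Proof.* Put $E=(D^2+G^2)^{1/2}$. Then
$$E\dot E=D\dot p+\kappa D(p-D).$$
The right side is at most $p\dot p$ if $0\le D\le p$, and at most $E\dot p$ otherwise. Thus $\dot E\le\dot p$ wherever $E>p$. It follows that $E\le p$, so $D\le p$ and $G\le p$.

Next,
$$\tfrac12\tfrac d{d\sigma}\big[D^2+(G-F)^2\big]=-\kappa D^2-(G-F)\dot F\le|G-F|\,\dot F.$$
The bracket starts at $F(0)^2$, so it stays at most $F^2$. Hence $G\le2F$, and therefore $G-F\le G/2\le p/2$.

Finally, consider a maximal interval on which $D<0$, with left endpoint $\sigma_0$. On this interval,
$$\tfrac12\tfrac d{d\sigma}\big[D^2+(G-F)_+^2\big]=D(F-G)_+-\kappa D^2-(G-F)_+\dot F\le0 .$$
Since $D(\sigma_0)=0$, we get $|D|\le p(\sigma_0)/2\le p/2$ there. ∎

To apply the lemma, put
$$\sigma=\int_x^X\omega,\quad g=\exp\int_x^Xc,\quad p=g\varphi,\quad D=g(\varphi-\psi),\quad G=g\chi,\quad \kappa=\frac k\omega .$$
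The weight equations become those of Lemma 5, with
$$\dot p=\frac g\omega(1+\varphi),\qquad F=\frac g\omega\big(1+(1+k)\varphi\big).\tag{17}$$
Suppose that $k\ge0$ is Lipschitz, $k\varphi\le1$, and $F$ is nondecreasing in $\sigma$. Lemma 5 then gives
$$0\le\psi\le\tfrac32\varphi,\qquad\text{and hence}\qquad \mu\ge\tfrac18+\tfrac c2\varphi.\tag{18}$$

## 5. Compressive flows

**Proposition 6.** *If $q\le0$, the shooting solution satisfies*
$$N(X)\ge\frac18\int_0^Xm\,dx>0\qquad\text{and}\qquad h(X)>0$$
*for every $X>0$.*

*Proof.* Here $b\ge0$ and $A\ge b$. Take $k=b$. By (2),
$$\frac{A-1}\rho=\rho P'-P-2v+B,\qquad\text{so}\qquad \Big(\frac{A-1}\rho\Big)'=\rho'(\rho P''+2v^2)\ge0.$$
Suppose that $N\ge0$ on $[0,X]$. Then (10) gives $h\ge0$ on $[0,X]$, and (11) gives $\Pi\ge0$. Thus (14) holds.

By (2), $(q\varphi)'=-q$. Hence $b\varphi=1-v(X)/v\le1$, and
$$\tau F=g\,\big(2v-v(X)\big)+vp.$$
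Each of $g$, $v$ and $p$ is nondecreasing in $\sigma$, so $F$ is too. Now (16) and (18) give $\Phi'\ge m/8$. Since $\Phi(0)=0$,
$$N(X)\ge\frac18\int_0^Xm\,dx>0 .$$
By (15), $N>0$ for small $x>0$, and the last inequality rules out a first positive zero. So the estimate holds for every $X$. Then (10) gives $h(X)>0$. ∎

By (8) and Lemma 4, this proves case 1 of Theorem 2.

## 6. Expansive flows

Now $q>0$, and $c$ is strictly decreasing. Case 2 of Theorem 2 follows from Lemma 3. Write
$$r=q/v=-b>0,\qquad\text{so that}\qquad r'=r(1-c-r).$$

### 6.1. Supersonic flows

**Proposition 7.** *If $q>0$ and $c\le1$, the shooting solution satisfies $h>0$ and $N+An/2\ge0$ for $x>0$.*

*Proof.* Suppose that $h\ge0$ on $[0,X]$. Then (9) gives $K\ge0$, and (12) gives $J-R\ge0$.

Let $k=(r-1)_+$. Then $k'\le-k^2$ almost everywhere, so
$$\Big(N-\frac{1+k}2n\Big)'=J-R+\frac m2-kR-\frac{k'}2n\ge\frac12|z-kV|^2\ge0.$$
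Thus $N\ge(1+k)n/2\ge rn/2\ge-An/2$. By (10), $h'+(A-1)h\ge n/2$, so $h(X)>0$. Together with (15), this shows that $h$ has no positive zero. ∎

By (8) and Lemma 4, this proves case 3. The rest of this section proves case 4 and is not needed for Theorem 1.

### 6.2. Transonic flows

By cases 1–3, we may assume that $c(x_s)=1$ for some $x_s\in(0,L)$. A subscript $s$ denotes the value at $x_s$, and $y=v/v_s$.

**The profile.** Regard $q$ as a function of $v$. Then $dq/dv=1-c$, and $cv^2$ is nonincreasing in $v$. Integrating from $v_s$ gives
$$q\ge q_s+(v-v_s)^2/v.$$
If $r_s>1/10$, it follows that
$$L=\int\frac{dv}q\le\int_0^{y(L)}\frac{y\,dy}{(y-1)^2+y/10}\le\log y(L)+\frac{19\pi}{\sqrt{39}}<\log\frac{u_1}{u_0}+10 .$$
Hence condition 4 implies
$$r_s\le1/10.\tag{19}$$

The function $a-q=\rho P'-P-v+B$ decreases in $x$, and $v-q=B-P$ increases. Both are positive at $x_s$. Therefore
$$r\le c\quad\text{for }x\le x_s,\qquad\qquad 1-r\ge(1-r_s)/y>0\quad\text{for }x\ge x_s.\tag{20}$$

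We will deduce $w(L;i\tau)\ne0$ from (19) alone. The same argument then applies to every right endpoint in $(x_s,L]$, while Lemma 3 covers endpoints in $(0,x_s]$. Lemma 4 then completes case 4.

**The adjoint problem.** Let $(V^*,z^*,U^*)$ solve (7) in the reflected variable $-x$, with $c$ replaced by $c^*=c-r$. Prescribe
$$(V^*,z^*,U^*)(L)=(0,\ 1,\ 1-q(L)/\lambda).$$
Direct differentiation shows that $\lambda(UV^*+VU^*)+vzz^*$ is constant. Evaluating it at both ends for the shooting solution, with $T(0)=1$, gives $w(L)=V^*(0)$.

For the rest of this section, all quadratic quantities refer to the starred solution, and a prime still means $d/dx$. It suffices to prove $N(0)>0$.

The reflected system has $b^*=r$ and $A^*=c$. Moreover, $(A^*-1)/\rho=a-v$ increases in the reflected direction. At $x=L$,
$$n=R=I=N=h=Y=0,\qquad J=K=\tfrac12,\qquad m=\Pi=1.$$
So $N>0$ just to the left of $L$. Suppose that $N$ has a zero in $[0,L)$, and let $X$ be the largest one. By (10) and (11), $N,h,\Pi\ge0$ on $[X,L]$.

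On $[X,L]$, the first weight of Section 4 satisfies
$$\varphi'=1+(1-c+r)\varphi,\qquad \varphi=vq\int_X^x\frac{dx}{vq},\qquad (r\varphi)'=r+2(1-c)r\varphi.\tag{21}$$

**Case A: $X\ge x_s$.** Define $\eta$ by $\eta'=\varphi+r\eta$ and $\eta(X)=0$, and put
$$\Psi=N-n/2+\varphi(J-R)+\eta K.$$
By (9) and (12) for the reflected system,
$$-\Psi'\ge\tfrac12\mu_0m,\qquad \mu_0=1-r\varphi+(2-2c+r)\eta .$$
Here $c\le1$, $r\le1$, $c'\le0$ and $\varphi\ge x-X$. Therefore
$$\mu_0'=-r(1-\varphi)+2(1-c)(1-r)\varphi+\big(3r(1-c)-2c'\big)\eta\ \ge\ -(1-x+X)_+.$$
Thus $\mu_0\ge1/2$. We obtain $N(X)\ge\Psi(X)\ge\Psi(L)>0$, a contradiction.

**Case B: $X<x_s$.** Use $\Phi$ with $k=(r-1)_+$. By (20), condition (14) holds for the reflected system. We will show that $\psi\ge0$ and $\mu\ge0$ on $[X,L]$. This gives
$$N(X)=\Phi(X)\ge\Phi(L)=\varphi(L)/2>0,$$
again a contradiction.

*The subsonic part.* Fix $x\in[X,x_s]$. For $v(X)\le\tilde v\le v=v(x)$, we have $c(\tilde v)-1\ge c\,(v^2/\tilde v^2-1)$. Integration gives
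$$q(\tilde v)\ge v(r+c\zeta^2),\qquad \zeta=(v-\tilde v)/\sqrt{v\tilde v}.$$
Since $|d\zeta/d\tilde v|\ge1/\tilde v$, (20) and (21) imply
$$r\varphi=q^2\int_{v(X)}^v\frac{d\tilde v}{\tilde v\,q(\tilde v)^2}\le\int_0^\infty\frac{r^2\,d\zeta}{(r+c\zeta^2)^2}=\frac\pi4\sqrt{\frac rc}<1.\tag{22}$$
As $k=0$ beyond $x_s$, this gives $k\varphi\le1$ on $[X,L]$. With (19), it also gives $r_s\varphi_s<1/4$.

By (17), $F$ is a positive multiple of $e^{\int c}\,(1+\max(1,r)\varphi)$. It is nondecreasing, because
$$(1+\varphi)'+c(1+\varphi)=1+c+(1+r)\varphi>0$$
and, where $r\ge1$,
$$(1+r\varphi)'+c(1+r\varphi)=r+2r\varphi+c(1-r\varphi)>0 .$$
So (18) applies, with $c^*$ in place of $c$. It gives $\psi\ge0$ on $[X,L]$. It also gives $\mu\ge1/8$ on $[X,x_s]$, where $c^*\ge0$.

*The supersonic part.* Multiply $g,p,D,G,F$ by a common constant so that $g(x_s)=1$. For $x\ge x_s$,
$$\kappa=0,\qquad g'=(c-r)g,\qquad p'=g+p,\qquad \tau F=vg+vp.$$
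Split $F=F_1+F_2$, where $F_2=0$ for $x\le x_s$ and $\tau F_2=vp-v_s\varphi_s$ for $x\ge x_s$. Split $D=D_1+D_2$ accordingly.

For $x\ge x_s$, the derivative $\dot F_2=v^2(g+(1+r)p)/\tau^2$ is positive and nondecreasing, since $v$, $v^2g$, $v^2r=vq$ and $p$ all increase. Two integrations by parts give
$$\begin{aligned}
D_2(\sigma)&=\int_{\sigma_s}^\sigma F_2(\sigma')\cos(\sigma-\sigma')\,d\sigma'\\
&=\dot F_2(\sigma_s+)\big(1-\cos(\sigma-\sigma_s)\big)+\int_{\sigma_s}^\sigma\ddot F_2(\sigma')\big(1-\cos(\sigma-\sigma')\big)\,d\sigma'\ \ge0 .
\end{aligned}$$

The function $F_1$ is nondecreasing. Lemma 5, applied to $p_1=p-\int F_2\,d\sigma$, gives $D_1\ge-p_1/2$. For $x\ge x_s$ we therefore have
$$2g\mu=g+(1+c-r)p+2D\ \ge\ Q:=g+(1-r)p-p_1,$$
where $p_1=\varphi_s+\int_{x_s}^x(g+\varphi_s/y)\,dx$. We compute
$$Q(x_s)=1-r_s\varphi_s,\qquad Q'=(c-2r)g+\big((1-r)^2+rc\big)p-\varphi_s/y.$$

Put $d=x-x_s$ and $\xi=1-e^{-d}$. The relations $(rg)'=(1-2r)rg$, $q'\le q$ and $g\ge e^{-d}$ give, respectively,
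$$rg=r_se^d/y^2,\qquad ye^{-d}\le1-(1-r_s)\xi,\qquad p\ge e^d(\varphi_s+\xi/2).$$
Combining these with (19) and (20),
$$\begin{aligned}
Q'&\ge\frac{e^d}{y^2}\Big[-2r_s+(1-r_s)^2\big(\varphi_s+\tfrac\xi2\big)-\varphi_s+(1-r_s)\xi\varphi_s\Big]\\
&\ge\frac{e^d}{y^2}(1+\varphi_s)\big(\tfrac25\xi-2r_s\big).
\end{aligned}$$
The last expression is nonnegative for $d\ge\log2$. Since $y\ge1$,
$$Q\ge1-r_s\varphi_s-2r_s(1+\varphi_s)\int_0^{\log2}e^t\,dt\ \ge\ 1-\tfrac34-\tfrac15>0 .$$
Thus $\mu>0$ on $[x_s,L]$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

By (2), an inflow layer has $c_\infty>1$ and an outflow layer has $c_\infty<1$. Both converge exponentially. Expansive inflow layers are subsonic throughout, and expansive outflow layers are supersonic throughout. So cases 1–3 of Theorem 2 apply to the restriction of any layer to any compact interval.

**The limiting system.** Put $\Lambda=\lambda\rho_\infty$. The spatial eigenvalues $\alpha$ of (3) at infinity solve
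$$(\Lambda+\alpha)^2=\alpha^2(\Lambda+\alpha+c_\infty).$$
If $\alpha=i\beta$ with $\beta\ne0$ real, then $Z=\Lambda+i\beta$ solves $Z^2+\beta^2Z+c_\infty\beta^2=0$, so $\operatorname{Re}\Lambda<0$. If $\alpha=0$, then $\Lambda=0$. Hence no root is imaginary for $\lambda$ in
$$\Omega=\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}.$$

For $\Lambda>0$ there is a positive root. The three roots have product $\Lambda^2$ and second elementary symmetric function $-2\Lambda$, so the other two have negative real part. By continuity, throughout $\Omega$ exactly one root $\alpha_1(\lambda)$ has positive real part. Its eigenvector has $w\ne0$, since $w=0$ in (3) would force $j=T=0$.

We use the standard conjugation lemma (see [NZ, §2.1]). Locally in $\lambda$, an invertible matrix $\mathrm{Id}+O(e^{-\varepsilon|x|})$, analytic in $\lambda$, conjugates (3) to its limiting constant-coefficient system. The Evans function vanishes exactly when a nonzero solution in the decaying subspace satisfies the boundary conditions. At $\lambda=0$, that subspace is defined by continuation from $\Omega$.

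**Inflow layers.** On $\Omega$, up to a nonvanishing factor, $\mathcal D(\lambda)$ is the coefficient of the growing mode in the shooting solution. Thus we may take
$$\mathcal D(\lambda)=\lim_{X\to\infty}e^{-\alpha_1X}w(X;\lambda),$$
where the limit is locally uniform.

Let $\lambda=i\tau$ with $\tau>0$. If $\mathcal D(\lambda)=0$, the shooting solution decays exponentially. For a compressive layer, this contradicts the lower bound on $N$ in Proposition 6. For an expansive layer, it contradicts identity (5) on $[0,\infty)$, as in Lemma 3. The case $\tau<0$ follows by conjugation.

In particular, $\mathcal D\not\equiv0$. Theorem 2 and Hurwitz's theorem now exclude zeros with $\operatorname{Re}\lambda>0$. This reasoning on $\Omega$ also applies to every constant flow.

As $\lambda\to0$, the two decaying roots are
$$1-c_\infty+O(\lambda)\qquad\text{and}\qquad -\frac{\Lambda}{\sqrt{c_\infty}+1}+O(\lambda^2).$$
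The first eigenvector tends to $(j,w,T)=(0,1,0)$. By (3), in particular $\alpha T=\lambda j$, the second tends to a vector with $j\ne0$. At $\lambda=0$, both $j$ and $T$ are constant along solutions. The shooting solution has $j=0$ and $T=1$, so it is not in the continued subspace. Hence $\mathcal D(0)\ne0$.

**Outflow layers.** Let $W_1(x;\lambda)$ span the solutions of (3) that decay at $-\infty$. Then $\mathcal D(\lambda)$ is its $w$-component at $x=0$.

Let $W^X$ be the solution equal to $(0,0,1)$ at $x=-X$. By the conjugation lemma,
$$e^{-\alpha_1X}W^X(x;\lambda)\longrightarrow\mathcal D_0(\lambda)\,W_1(x;\lambda)\qquad(X\to\infty),\tag{23}$$
locally uniformly in $x$ and in $\lambda\in\Omega$. Here $\mathcal D_0$ is the coefficient of the growing mode of $(0,0,1)$ for the limiting constant flow. We have just shown that it does not vanish on $\Omega$.

Let $\lambda=i\tau$ with $\tau>0$. By Propositions 6 and 7, each $W^X$ satisfies the homogeneous pointwise inequalities
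$$h\ge0,\qquad N+An/2\ge0.$$
By (23), so does $W_1$. Identity (10) then gives $h'+(A-1)h\ge n/2$. A nonzero solution of (7) cannot have $V\equiv0$ on an interval, so $h(0)>0$. By (8), $\mathcal D(i\tau)\ne0$.

Conjugation handles $\tau<0$. Theorem 2, (23) and Hurwitz's theorem exclude zeros with $\operatorname{Re}\lambda>0$.

Finally, at $\lambda=0$ we have $\alpha_1=1-c_\infty>0$, and $W_1$ is a nonzero multiple of $(0,q,0)$. Since $q(0)\ne0$, we get $\mathcal D(0)\ne0$. This proves (D) for every layer. ∎
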